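\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\newcommand{\proof}{{\noindent \it Proof:\ }}
\newcommand{\qed}{\hfill $\Box$\par\medskip}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Hf}{{\mathcal H}_{\mathrm{fin}}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ran}{Ran}
\numberwithin{equation}{section}

\begin{document}

\title{Infrared Catastrophe for Local Relativistic Quantum Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
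We prove that in a positive-energy representation of a local
electromagnetic field in which Gauss' law gives a non-zero charge,
the bottom $m>0$ of the mass spectrum is not an eigenvalue.
Only mean values of the total charge are assumed to converge.
In contrast with Buchholz's infraparticle theorem, we assume neither
that the field has an asymptotic form at spacelike infinity nor that
its fluctuations there are bounded, so infravacuum representations
are included. The role of the pull-through formula is taken by a sum
rule which follows from locality. From the same sum rule we show that
the squared charge radius of a state whose squared mass lies within
$\kappa$ of $m^{2}$ is at least a constant times $\log(1/\kappa)$,
and that a scalar charge of Nelson's type also excludes a ground state.
\end{abstract}

\section{Introduction}
\label{section:intro}

The aim of this paper is to prove the infrared (IR) catastrophe in
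local relativistic quantum field theory: a charged particle has no
ground state, and its position becomes infinitely uncertain as its
mass is made sharp. By a {\it ground state} we mean an eigenvector of
the mass operator belonging to the bottom of its spectrum, that is, a
state of one particle with a sharp mass. Precise definitions are
given in \S\ref{section:main}.

For non-relativistic models the catastrophe is well understood.
L\H{o}rinczi, Minlos and Spohn \cite{lms} and Derezi\'{n}ski and
G\'{e}rard \cite{dg} showed that Nelson's model with a confining
potential has no ground state. Hirokawa \cite{hirokawa} included
decaying potentials, showed that the number of soft bosons diverges
logarithmically as the IR cutoff is removed, and connected the
catastrophe with an infinite uncertainty of the position. Translation
invariant models were treated by Fr\"{o}hlich \cite{fr}, Hasler and
Herbst \cite{hh}, and Dam \cite{dam}. These proofs use an explicit
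Hamiltonian on Fock space, mostly through a functional integral or the
pull-through formula.

The models imitate a phenomenon expected in relativistic quantum
electrodynamics \cite{bn,schroer}, where neither tool is available and
one has to argue from general principles. Swieca \cite{swieca} and
Buchholz and Fredenhagen \cite{bf} showed that the particles of a
theory with a mass gap carry no charge measurable by Gauss' law.
Fr\"{o}hlich, Morchio and Strocchi \cite{fms} analyzed charged sectors
under assumptions on the asymptotic fields at large times.
The strongest general result known to us is the theorem of Buchholz
\cite{bu86}: a charged state is not an eigenstate of the mass operator,
{\it provided that} the scaled field $R^{2}F_{\mu\nu}(Rx)$, smeared
over spacelike $x$, has convergent mean values and bounded mean square
fluctuations as $R\to\infty$.

This proviso is a real restriction. It fails in {\it infravacuum}
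representations such as those of Kraus, Polley and Reents \cite{kpr},
and Kraus \cite{kraus} suggested that in such a background charged
particles might be ordinary particles. Herdegen \cite{herdegen} reads
\cite{bu86} as excluding a mass hyperboloid. The recent review
\cite[\S 2.2]{dd}, on the other hand, points out that the argument
presupposes the asymptotic flux, and that in infravacuum
representations one may therefore postulate sharp masses. The Compton
scattering states of \cite{ad} are built on a postulate of this kind.

In the present paper we remove the proviso for the lowest mass, which
is the case of the electron. We assume locality, positivity of the
energy, the homogeneous Maxwell equations, and Gauss' law for mean
values, and we prove that there is no charged ground state
(Theorems \ref{thm:absence} and \ref{thm:nonexistence}). We need no
vacuum, no Lorentz symmetry, no irreducibility, no asymptotic fields,
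and not even the existence of photons. We also prove a quantitative,
relativistic form of Hirokawa's picture: the squared charge radius
diverges at least logarithmically as the mass is made sharp
(Theorem \ref{thm:radius}). Finally we treat the relativistic
counterpart of Nelson's model, in which the charge is scalar and is not
conserved (Theorem \ref{thm:scalar}). We do not treat eigenvalues above
the bottom of the mass spectrum, which \cite{bu86} covers under its
stronger assumption on the field. Nor do we treat representations
which are given only inside a light cone \cite{br}.

The proof has two ingredients. The first is a sum rule. Estimating
fluctuations in a ground state by a double commutator is a familiar
device in many-body physics (see, e.g., \cite{ps}), and $L^{2}$-bounds
on commutators of spatially smeared local operators are familiar from
\cite{bu90}. We apply these ideas to the squared mass operator. It
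turns out that the derivative of the scaled field along the velocity
of the particle {\it automatically} has bounded fluctuations.
The second ingredient is an identity which expresses the total flux,
exactly, through such derivatives along two different velocities.
The idea of comparing two velocities by means of operators at
spacelike infinity is taken from \cite{bu86}. Because of the identity,
the static part of the field, which the sum rule does not control,
never has to be estimated.

The physical picture is as follows. A particle of sharp mass is
stationary along its world line, and so is the field far away from it.
A local operation can change the velocity but cannot change the distant
field. Hence the distant field is stationary in two directions, and
such a field carries no flux. If the mass is sharp only within
$\kappa$, each of about $\log(1/\kappa)$ length scales records the
velocity with a bounded noise. Together they determine it within
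$(\log(1/\kappa))^{-1/2}$, and the position is correspondingly
uncertain.

The assumptions and the theorems are stated in \S\ref{section:main}.
In \S\ref{section:sum} we prove the sum rule and derive from it an
estimate summed over length scales. In \S\ref{section:absence} we prove
the identity for the flux and Theorems \ref{thm:absence} and
\ref{thm:nonexistence}. Theorem \ref{thm:radius} is proved in
\S\ref{section:radius}, and Theorem \ref{thm:scalar} in
\S\ref{section:scalar}.

\section{Main results}
\label{section:main}

We set $\hbar=c=1$. Points of Minkowski space are written
$x=(t,\bx)$, and the metric has signature $(+,-,-,-)$. Repeated Greek
indices are summed over $0,\dots,3$, and repeated Latin indices over
$1,2,3$. Inner products are antilinear in the first argument.
{\it All test functions are real.} We write $\cS$ for the Schwartz
space on $\R^{4}$.

Our general assumption (A) consists of the following three conditions.

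\begin{description}
\item[(A1)] $U(x)=e^{iP_{\mu}x^{\mu}}$ is a strongly continuous unitary
representation of $\R^{4}$ on a Hilbert space $\cH$. The joint spectrum
of $P=(H,P^{1},P^{2},P^{3})$ lies in the closed forward light cone, and
the mass operator $M:=(P_{\mu}P^{\mu})^{1/2}$ satisfies
$m:=\inf\sigma(M)>0$.
\end{description}
Let $\cH_{\Lambda}$ be the spectral subspace for $H\le\Lambda$, and let
$\Hf:=\bigcup_{\Lambda}\cH_{\Lambda}$.
\begin{description}
\item[(A2)] $\Phi_{1},\dots,\Phi_{n}$ are fields on $\Hf$. That is,
for $g\in\cS$ the operator $\Phi_{l}(g):\Hf\to\cH$ is symmetric,
$U(y)\Phi_{l}(g)U(-y)=\Phi_{l}(g(\cdot-y))$, and for every $\Lambda$
the map $g\mapsto\Phi_{l}(g)|_{\cH_{\Lambda}}$ is linear and norm
continuous from $\cS$ into the bounded operators from $\cH_{\Lambda}$
to $\cH$.
\end{description}
This is weaker than the usual polynomial energy bounds.
We call $\Phi(g):=\sum_{l}\Phi_{l}(g_{l})$ a {\it smeared field}.
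For smeared fields $A,A'$ and $\Psi,\Psi'\in\Hf$ we put
$\la\Psi,[A,A']\Psi'\ra:=\la A\Psi,A'\Psi'\ra-\la A'\Psi,A\Psi'\ra$.
\begin{description}
\item[(A3)] $\la\Psi,[\Phi(g),\Phi(g')]\Psi'\ra=0$ if the supports of
$g$ and $g'$ are compact and spacelike separated.
\end{description}
A {\it ground state} is a vector $\Psi\ne0$ with $M\Psi=m\Psi$.
We consider two kinds of fields.
\begin{description}
\item[(M)] The fields are the six components of $E$ and $B$, and
$$\dv B=0,\qquad \partial_{t}B=-\curl E$$
in the sense of distributions. The charge density is $j^{0}:=\dv E$.
\item[(S)] There is a single field $\phi$. Its source is
$j:=\Box\phi$.
\end{description}
No unitary representation of the Lorentz group is assumed.
The assumptions nevertheless have the same form in every Lorentz frame,
if we transform $(E,B)$ as an antisymmetric tensor and $\phi$ as a
scalar.

We begin with (M). Fix once and for all a function
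$\alpha\in C_{0}^{\infty}((-1,1))$ with $\int\alpha\,dt=1$.
Its support may be as small as one likes. For
$\chi\in C_{0}^{\infty}(\R^{3})$ and $R\ge1$ we define
\begin{equation}
Q_{R}(\chi):=\int j^{0}(t,\bx)\,R^{-1}\alpha(t/R)\,\chi(\bx/R)\,d^{4}x.
\label{eq:Q}
\end{equation}
If $\chi=1$ on $\{|\bx|\le2\}$, this is the usual local charge operator
with Requardt's time smearing \cite{requardt,ms}. It is an averaged
electric flux through a sphere whose radius is of order $R$.

We call a subspace $\cD\subset\Hf$ a {\it Gauss domain with charge}
$q\in\R$ if it is invariant under the $P^{\mu}$ and under every
$\Phi(g)$ whose test function has a compactly supported Fourier
transform $\hat g$, and if
\begin{equation}
\lim_{R\to\infty}\la\Psi,Q_{R}(\chi)\Psi\ra=q\,\chi(0)\|\Psi\|^{2}
\label{eq:gauss}
\end{equation}
for all $\Psi\in\cD$ and all $\chi\in C_{0}^{\infty}(\R^{3})$ which are
constant on $\{|\bx|\le2\}$. Condition (\ref{eq:gauss}) says only that
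the states in $\cD$ have total charge $q$ in the mean. It involves no
rate of convergence, and no component of the field other than $\dv E$.

\begin{theorem}[absence of ground states from a Gauss domain]
\label{thm:absence}
Assume (A) and (M). A Gauss domain with charge $q\ne0$ contains no
ground state.
\end{theorem}

\begin{theorem}[non-existence of any charged ground state]
\label{thm:nonexistence}
Assume (A) and (M), and suppose that (\ref{eq:gauss}) holds with
$q\ne0$ for all $\Psi\in\Hf$. Then $m$ is not an eigenvalue of $M$.
\end{theorem}

Next we consider states whose mass is almost sharp. Fix $\Lambda\ge m$.
For $\kappa\ge0$ let $\Pi_{\kappa}$ be the spectral projection of $P$
for
$$H\le\Lambda,\qquad M^{2}\le m^{2}+\kappa .$$
The parameter $\kappa$ plays the role of an IR cutoff.
Fix $\zeta\in C_{0}^{\infty}(\R^{3})$ with $\zeta=1$ on
$\{|\bx|\le2\}$, and set
\begin{equation}
D_{R}^{i}:=R\,Q_{R}(x^{i}\zeta),\qquad
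Q_{R}^{ij}:=Q_{R}\bigl(\partial_{j}(x^{i}\zeta)\bigr).
\label{eq:D}
\end{equation}
Thus $D_{R}^{i}$ is the dipole moment of a region of size $R$.
Since $\partial_{j}(x^{i}\zeta)=\delta_{ij}$ for $|\bx|\le2$, the
operator $Q^{ij}_{R}$ is a local version of $\delta_{ij}$ times the
charge. Let $q\ne0$ and $r\ge1$. We say that a unit vector
$\Psi\in\Hf$ has {\it charge $q$ with radius at most $r$, up to the
length $L$}, if
\begin{equation}
\|D^{1}_{R}\Psi\|\le|q|\,r,\qquad
\|(Q^{1j}_{R}-q\delta_{1j})\Psi\|\le|q|\,\frac{r}{R}
\label{eq:radius}
\end{equation}
for $j=1,2,3$ and $r\le R\le L$. For a static point charge with position
operator $\bx$ one has $Q_{R}(\chi)=q\chi(\bx/R)$, and
(\ref{eq:radius}) holds as soon as $r$ exceeds a constant multiple of
$\||\bx|\Psi\|$. So $r$ is the field-theoretic substitute for the
uncertainty of the position.

\begin{theorem}[divergence of the charge radius]
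\label{thm:radius}
Assume (A) and (M), and fix $q\ne0$ and $\Lambda\ge m$. There are
constants $c,\kappa_{0}>0$ with the following property. If
$0<\kappa\le\kappa_{0}$ and a unit vector in $\Ran\Pi_{\kappa}$ has
charge $q$ with radius at most $r$, up to the length $\kappa^{-1/5}$,
then
$$r^{2}\ \ge\ c\,\log\frac{1}{\kappa}.$$
\end{theorem}

\begin{remark}
{\rm The logarithm is the one found in lowest order of perturbation
theory for the mean square displacement of the electron \cite{welton},
which also enters the Lamb shift. So we expect the order of growth to
be optimal. We do not prove an upper bound.}
\end{remark}

We turn to (S). In Nelson's model the source of the wave equation is
carried by the particle. Seen from far away it is a point source on the
world line, and the IR singularity condition says that its strength is
not zero. The relativistic point source of strength $q$ and momentum
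$p$ is $q\int\delta(x-\tau p/m)\,d\tau$. Accordingly, for
$\beta\in C_{0}^{\infty}(\R^{4})$ we set
$J_{R}(\beta):=j(R^{-1}\beta(\cdot/R))$, and we say that the ground
states carry the {\it scalar charge} $q\in\R$ if
\begin{equation}
\lim_{R\to\infty}\la J_{R}(\beta)\Psi,A\Psi'\ra
=q\Bigl\la\int_{\R}\beta(\tau P/m)\,d\tau\,\Psi,\,A\Psi'\Bigr\ra
\label{eq:scalar}
\end{equation}
for all $\beta$, all ground states $\Psi,\Psi'\in\Hf$, and $A=I$ as
well as $A=\phi(g)$, $g\in C_{0}^{\infty}(\R^{4})$.
As in (\ref{eq:gauss}), only the source is scaled.

\begin{theorem}[absence of ground states with a scalar charge]
\label{thm:scalar}
Assume (A) and (S). If ground states exist and carry the scalar charge
$q$, then $q=0$.
\end{theorem}

\section{An estimate from the sum rule on ground states}
\label{section:sum}

Throughout this section we assume (A) and one of (M), (S). We put
$$K:=M^{2}-m^{2}\ge0 .$$
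The letter $C$ denotes constants which may depend on the fields, on
$\Lambda$ and on test functions that are held fixed, but not on $R$,
$\kappa$ or the vectors.

For a smeared field $A=\Phi(g)$ we write $A(y):=U(y)AU(-y)$,
$A(\by):=A(0,\by)$ and $\partial_{\mu}A:=-\Phi(\partial_{\mu}g)$.
By (A2) the function $y\mapsto U(y)A\Psi=A(y)U(y)\Psi$ is smooth for
$\Psi\in\Hf$. Hence $A\Psi$ lies in the domain of every polynomial in
$P$, and
\begin{equation}
i[P_{\mu},A]=\partial_{\mu}A
\label{eq:der}
\end{equation}
on $\Hf$. It follows that
\begin{equation}
i[K,A]=P^{\mu}\partial_{\mu}A+(\partial_{\mu}A)P^{\mu}
=2(\partial_{\mu}A)P^{\mu}-i\,\Box A .
\label{eq:KA}
\end{equation}
We also use the standard consequence of covariance that $\Phi(g)$ maps
the spectral subspace of $P$ for a compact set $\Delta$ into that for
$\Delta+\mathrm{supp}\,\hat g$.

Let $d:=2$ in case (M) and $d:=1$ in case (S). For a compactly
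supported test function $f=(f_{l})$ we define
$$f_{R}(x):=R^{d-4}f(x/R),\qquad \Phi_{R}(f):=\Phi(f_{R}).$$
Then $\partial_{\mu}\Phi_{R}(f)=-R^{-1}\Phi_{R}(\partial_{\mu}f)$.
We normalize the Fourier transform by $\widehat{f*\eta}=\hat f\hat\eta$.
If $\eta\in\cS$ and $\hat\eta=1$ near $0$, then $f_{R}-f_{R}*\eta$ tends
to $0$ in $\cS$ faster than any power of $1/R$. By (A2) and
(\ref{eq:der}), for every polynomial $w$,
\begin{equation}
\bigl\|w(P)\bigl(\Phi(f_{R})-\Phi(f_{R}*\eta)\bigr)|_{\cH_{\Lambda}}
\bigr\|=O(R^{-\infty}).
\label{eq:tail}
\end{equation}

Fix $\eta\in\cS$. Let $b:=B_{i}(\eta)$ in case (M), where $B_{i}$ is a
component of the magnetic field, and $b:=\phi(\eta)$ in case (S).
For $h\in C_{0}^{\infty}(\R^{3})$ we consider the smeared field
$$X[h]:=\int h(\by)\,b(\by)\,d^{3}\by ,$$
and we put $\|h\|_{*}:=\|\nabla h\|_{L^{2}}$ in case (M),
$\|h\|_{*}:=\|h\|_{L^{2}}$ in case (S).

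\begin{lemma}
\label{lem:comm}
There is a constant $C$, independent of $h$, such that for $X=X[h]$ and
all unit vectors $\Psi,\Psi'\in\cH_{\Lambda}$,
$$|\la\Psi,[X,\partial_{\mu}X]\Psi'\ra|\le C\|h\|_{*}^{2}.$$
\end{lemma}

\proof
For any two smeared fields $A,A'$ there is a rapidly decreasing function
$w$, independent of $\Psi,\Psi'$, with
\begin{equation}
|\la\Psi,[A(\by),A'(\by')]\Psi'\ra|\le w(\by-\by').
\label{eq:almost}
\end{equation}
Indeed, cut off both test functions smoothly to the Euclidean ball of
radius $|\by-\by'|/4$. By (A2) the error decreases rapidly in
$|\by-\by'|$, and by (A3) the remaining commutator vanishes.

In case (S) we have $\partial_{\mu}X=\int h(\by')(\partial_{\mu}b)(\by')
\,d^{3}\by'$. So the lemma follows from (\ref{eq:almost}) and Young's
inequality.

In case (M), integration by parts and $\partial_{t}B=-\curl E$ show that
each $\partial_{\mu}X$ is a finite sum of terms
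$\int h'(\by')b'(\by')\,d^{3}\by'$, where $h'=\pm\partial_{j}h$ and $b'$
is a component of $E(\eta)$ or $B(\eta)$. The vector field
$$c_{k}(\by,\by'):=\la\Psi,[B_{k}(\eta)(\by),b'(\by')]\Psi'\ra$$
is rapidly decreasing and divergence free in $\by$. Testing it against
$\nabla(y^{i}\zeta(\by/\ell))$ and letting $\ell\to\infty$, we find
$\int c_{i}(\by,\by')\,d^{3}\by=0$. The contribution of the term under
consideration therefore equals
$$\iint\bigl(h(\by)-h(\by')\bigr)\,h'(\by')\,c_{i}(\by,\by')\,
d^{3}\by\,d^{3}\by'.$$
Since $\|h(\cdot+\bz)-h\|_{L^{2}}\le|\bz|\,\|\nabla h\|_{L^{2}}$, its
modulus is at most $\|\nabla h\|_{L^{2}}^{2}\int|\bz|w(\bz)\,d^{3}\bz$.
\qed

Let $p_{*}$ be a point of the hyperboloid $p\cdot p=m^{2}$, $p^{0}>0$.
Let $|\cdot|_{p_{*}}$ be the Euclidean norm in a rest frame of $p_{*}$,
and put $\delta:=m/100$. This frame need not be the one in which $X[h]$
is defined.

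\begin{proposition}[sum rule]
\label{prp:sum}
Let $0\le\kappa\le1$, and let $\Pi$ be the spectral projection of $P$
for $\{|p-p_{*}|_{p_{*}}\le\delta,\ p\cdot p\le m^{2}+\kappa\}$. Suppose
that $\mathrm{supp}\,\hat\eta\subset\{|k|_{p_{*}}\le\delta\}$. Then
$X=X[h]$ satisfies
\begin{equation}
\|K^{1/2}X\Pi\|+\sum_{\mu}\|(\partial_{\mu}X)\Pi\|
\le C\bigl(\|h\|_{*}+\kappa^{1/2}\|h\|_{L^{1}}\bigr),
\label{eq:sumrule}
\end{equation}
with $C$ independent of $h$ and $\kappa$.
\end{proposition}

\proof
We take all components in the rest frame of $p_{*}$. The derivatives in
this frame are linear combinations of those in the original frame, so
Lemma \ref{lem:comm} applies to them. Let $\Psi\in\Ran\Pi$ be a unit
vector, and put
$$X_{\mu}:=\partial_{\mu}X,\qquad S:=\la X\Psi,KX\Psi\ra\ge0,\qquad
N:=\max_{\mu}\|X_{\mu}\Pi\|<\infty,$$
and $\varepsilon:=\|h\|_{*}^{2}+\kappa\|h\|_{L^{1}}^{2}$.
Clearly $\|X\Pi\|\le C\|h\|_{L^{1}}$ and $\|K\Psi\|\le\kappa$.

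By (\ref{eq:KA}),
$$S=\la X\Psi,XK\Psi\ra-i\la P^{\mu}X\Psi,X_{\mu}\Psi\ra
-i\la X\Psi,X_{\mu}P^{\mu}\Psi\ra .$$
We insert $P^{\mu}X\Psi=XP^{\mu}\Psi-iX^{\mu}\Psi$ and take the real
part. This gives
\begin{equation}
S=\mathrm{Re}\la X\Psi,XK\Psi\ra+\la X^{\mu}\Psi,X_{\mu}\Psi\ra
+\mathrm{Im}\la P^{\mu}\Psi,[X,X_{\mu}]\Psi\ra .
\label{eq:exact}
\end{equation}
The first and the third term on the right are bounded by $C\varepsilon$,
the third by Lemma \ref{lem:comm}. In the second term the spatial
components have a negative sign. Hence
\begin{equation}
S+\sum_{\mu=0}^{3}\|X_{\mu}\Psi\|^{2}\le2\|X_{0}\Psi\|^{2}+C\varepsilon .
\label{eq:s1}
\end{equation}

It remains to absorb $\|X_{0}\Psi\|$. With $\tilde P:=P-p_{*}$,
equation (\ref{eq:KA}) reads
$$2mX_{0}\Psi=iKX\Psi-iXK\Psi-\tilde P^{\mu}X_{\mu}\Psi
-X_{\mu}\tilde P^{\mu}\Psi .$$
The vectors $X\Psi$ and $X_{\mu}\Psi$ have spectral support in
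$\{|p-p_{*}|_{p_{*}}\le2\delta\}$. There $0\le K\le4m\delta+4\delta^{2}
\le5m\delta$. Moreover $\tilde P^{\mu}\Psi\in\Ran\Pi$ has norm at most
$\delta$. Therefore
$$2m\|X_{0}\Psi\|\le(5m\delta S)^{1/2}+\kappa\|X\Pi\|+12\delta N .$$
Since $\delta=m/100$, this implies
$2\|X_{0}\Psi\|^{2}\le(S+N^{2})/10+C\varepsilon$. With (\ref{eq:s1}) we
obtain
$$\frac{9}{10}S+\max_{\mu}\|X_{\mu}\Psi\|^{2}
\le\frac{N^{2}}{10}+C\varepsilon .$$
Taking the supremum over $\Psi$ gives $N^{2}\le C\varepsilon$, and then
$S\le C\varepsilon$.
\qed

The sum rule was proved for the magnetic field only. By using several
frames we now extend it to all components.

\begin{proposition}
\label{prp:scaled}
There is $\kappa_{0}\in(0,1)$, depending only on $m$ and $\Lambda$, such
that for every compactly supported test function $f$,
\begin{align}
\|K^{1/2}\Phi_{R}(f)\Pi_{\kappa}\|
+\sum_{\mu}\|(\partial_{\mu}\Phi_{R}(f))\Pi_{\kappa}\|&\le CR^{-1/2},
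\label{eq:scaled}\\
\|\Phi_{R}(f)\Pi_{\kappa}\|&\le CR^{2},
\label{eq:crude}
\end{align}
whenever $0\le\kappa\le\kappa_{0}$, $R\ge1$ and $\kappa R^{5}\le1$.
\end{proposition}

\proof
The part $p^{0}\le\Lambda$ of the hyperboloid is covered by finitely
many open balls $\{|p-p_{*}|_{p_{*}}<\delta\}$. By compactness they also
cover $\{0<p^{0}\le\Lambda,\ m^{2}\le p\cdot p\le m^{2}+\kappa_{0}\}$
for some $\kappa_{0}\in(0,1)$. So we may replace $\Pi_{\kappa}$ by a
projection $\Pi$ as in Proposition \ref{prp:sum}. Choose $\eta$ as in
that proposition, with $\hat\eta=1$ near $0$. By (\ref{eq:tail}) we may
replace $f_{R}$ by $f_{R}*\eta$.

In case (M), the frame moving with speed $u$ along the first axis has the
magnetic components $B_{1}$, $(1-u^{2})^{-1/2}(B_{2}+uE_{3})$ and
$(1-u^{2})^{-1/2}(B_{3}-uE_{2})$, and similarly for the other axes. Thus
every component of $(E,B)$ is a linear combination of magnetic
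components in finitely many frames. The scaling $f\mapsto f_{R}$
commutes with a change of frame. It therefore suffices to treat one
magnetic component in its own frame.

In that frame, and likewise in case (S),
$$\Phi(f_{R}*\eta)=\int e^{itH}X[h_{t}]e^{-itH}\,dt,\qquad
h_{t}:=f_{R}(t,\cdot),$$
and $e^{itH}$ commutes with $K$ and $\Pi$. In both cases a change of
variables gives
\begin{equation}
\int\|h_{t}\|_{*}\,dt=CR^{-1/2},\qquad
\int\|h_{t}\|_{L^{1}}\,dt=CR^{d}\le CR^{2}.
\label{eq:count}
\end{equation}
The second relation yields (\ref{eq:crude}). Since
$\kappa^{1/2}R^{2}\le R^{-1/2}$, estimate (\ref{eq:scaled}) follows from
(\ref{eq:sumrule}).
\qed

For $\Psi\in\Hf$ we define the derivative of the scaled field along the
momentum by
\begin{equation}
\xi_{R}(f,\Psi):=R\,(\partial_{\mu}\Phi_{R}(f))P^{\mu}\Psi
=-\Phi_{R}(\partial_{\mu}f)P^{\mu}\Psi .
\label{eq:xi}
\end{equation}
Let ${\mathcal R}_{\kappa}$ be the set of all $R\in\{1,2,4,8,\dots\}$
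with $\kappa R^{5}\le1$. The next estimate is our substitute for the
pull-through formula.

\begin{proposition}[square summability over length scales]
\label{prp:bessel}
Let $0\le\kappa\le\kappa_{0}$, and let $f$ be a compactly supported test
function. For all $\Psi\in\Ran\Pi_{\kappa}$ and $\Theta\in\cH$,
\begin{equation}
\sum_{R\in{\mathcal R}_{\kappa}}|\la\Theta,\xi_{R}(f,\Psi)\ra|^{2}
\le C\|\Theta\|^{2}\|\Psi\|^{2}.
\label{eq:bessel}
\end{equation}
Moreover, for every real $R\ge1$ with $\kappa R^{5}\le1$,
\begin{equation}
\|\Pi_{\kappa}\xi_{R}(f,\Psi)\|\le CR^{-1/2}\|\Psi\| .
\label{eq:diag}
\end{equation}
\end{proposition}

\proof
Let $\|\Psi\|=1$, and write $A=\Phi_{R}(f)$ and $\xi=\xi_{R}(f,\Psi)$.
By (\ref{eq:KA}),
$$2\xi=iRKA\Psi-iRAK\Psi+iR\,(\Box A)\Psi .$$
The second term has norm at most $C\kappa R^{3}\le CR^{-2}$ by
(\ref{eq:crude}). Since $R\,\Box A=-\partial^{\mu}\Phi_{R}(\partial_{\mu}f)$,
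the third has norm at most $CR^{-1/2}$ by (\ref{eq:scaled}). Thus
\begin{equation}
\Bigl\|\xi-\frac{i}{2}RKA\Psi\Bigr\|\le CR^{-1/2}.
\label{eq:xiK}
\end{equation}
Together with $\|\Pi_{\kappa}K\|\le\kappa$ and (\ref{eq:crude}), this
proves (\ref{eq:diag}).

Let $e_{R}$ be the spectral projection for $K\le1/R$. By (\ref{eq:xiK})
and (\ref{eq:scaled}),
$$|\la\Theta,e_{R}\xi\ra|\le C\|(RK)^{1/2}e_{R}\Theta\|
+CR^{-1/2}\|\Theta\| .$$
On the other hand, the last expression in (\ref{eq:xi}) and
(\ref{eq:scaled}) for $\partial_{\mu}f$ give
$\|K^{1/2}\xi\|\le CR^{-1/2}$. Hence
$$|\la\Theta,(1-e_{R})\xi\ra|\le C\|(RK)^{-1/2}(1-e_{R})\Theta\| .$$
For each $s\ge0$ the sum of $\min\{Rs,(Rs)^{-1}\}$ over all powers $R$ of
$2$ is at most $4$. So (\ref{eq:bessel}) follows from the spectral
theorem for $K$.
\qed

\begin{remark}
{\rm The dimension of space enters through the first relation in
(\ref{eq:count}). In $\nu$ space dimensions, with the scaling that keeps
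the Coulomb field fixed, the exponent is $(\nu-4)/2$. The argument thus
fails for $\nu\ge4$, where no IR catastrophe is expected.}
\end{remark}

\section{Absence of ground states from a Gauss domain}
\label{section:absence}

We call a compactly supported test function $z$ {\it exterior} if its
support lies in $\{|t|\le1,\ |\bx|\ge2\}$. Then the support of $z_{R}$
is spacelike separated from the double cone
$${\mathcal O}_{R}:=\{|t|+|\bx|<R\}.$$
The first lemma holds in both cases (M) and (S).

\begin{lemma}
\label{lem:curl}
Let $z_{0},\dots,z_{3}$ be exterior test functions, and put
$$Z_{\mu}:=R\,\Phi_{R}(z_{\mu}),\qquad
W_{\mu\nu}:=\partial_{\mu}Z_{\nu}-\partial_{\nu}Z_{\mu}.$$
Let $A=\Phi(g)$ with $\mathrm{supp}\,g\subset{\mathcal O}_{\rho}$. Then
for $0\le\kappa\le\kappa_{0}$ and $\Psi,\Psi'\in\Ran\Pi_{\kappa}$,
\begin{equation}
\begin{split}
&\sum_{R\in{\mathcal R}_{\kappa},\,R\ge\rho}
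|\la W_{\mu\nu}P^{\mu}\Psi,AP^{\nu}\Psi'\ra|^{2}\\
&\qquad\le C\sum_{\mu}\bigl(\|\Psi\|^{2}\|AP^{\mu}\Psi'\|^{2}
+\|\Psi'\|^{2}\|AP^{\mu}\Psi\|^{2}\bigr),
\end{split}
\label{eq:curl}
\end{equation}
with $C$ independent of $g$ and $\rho$.
\end{lemma}

\proof
For $R\ge\rho$, locality (A3) gives
$\la(\partial_{\nu}Z_{\mu})P^{\mu}\Psi,AP^{\nu}\Psi'\ra
=\la AP^{\mu}\Psi,(\partial_{\nu}Z_{\mu})P^{\nu}\Psi'\ra$. Hence
$$\la W_{\mu\nu}P^{\mu}\Psi,AP^{\nu}\Psi'\ra
=\la\xi_{R}(z_{\nu},\Psi),AP^{\nu}\Psi'\ra
-\la AP^{\mu}\Psi,\xi_{R}(z_{\mu},\Psi')\ra ,$$
and we apply (\ref{eq:bessel}) to each term.
\qed

For the rest of this section we assume (M). We show that the local
charge is of the form $W_{\mu\nu}$. For a vector-valued test function
$f$ we write $E_{R}(f)$ and $B_{R}(f)$ for the scaled fields. By
(\ref{eq:Q}) and (\ref{eq:D}),
\begin{equation}
Q_{R}(\chi)=-E_{R}(\alpha\nabla\chi),\qquad
\partial_{j}D^{i}_{R}=-Q^{ij}_{R}.
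\label{eq:QE}
\end{equation}

\begin{lemma}
\label{lem:potential}
For each $i$ there are exterior test functions $z_{0},\dots,z_{3}$ such
that, for all $R$,
$$W_{0j}=Q_{R}^{ij},\qquad W_{jk}=0 .$$
\end{lemma}

\proof
Up to a cyclic permutation of the axes, $i=1$. Let
$\gamma:=(0,0,x^{2}\zeta)$. For $|\bx|\le2$ both $\nabla(x^{1}\zeta)$
and $\curl\gamma$ equal $(1,0,0)$. So
$u:=\nabla(x^{1}\zeta)-\curl\gamma$ vanishes there. The equation
$\curl E=-\partial_{t}B$ gives
$E_{R}(\alpha\curl\gamma)=-R\,\partial_{0}B_{R}(\alpha\gamma)$.
With $\Gamma:=R^{2}B_{R}(\alpha\gamma)$ we therefore have
$$D^{1}_{R}=-R\,E_{R}\bigl(\alpha\nabla(x^{1}\zeta)\bigr)
=\partial_{0}\Gamma-R\,E_{R}(\alpha u).$$
We define
$$Z_{0}:=D^{1}_{R}-\partial_{0}\Gamma=-R\,E_{R}(\alpha u),\qquad
Z_{j}:=-\partial_{j}\Gamma=R\,B_{R}(\alpha\,\partial_{j}\gamma).$$
The test function $\alpha u$ is exterior. Since $\dv B=0$, in $Z_{j}$ we
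may replace $\partial_{j}\gamma$ by
$\partial_{j}\gamma-\delta_{j2}\nabla(x^{3}\zeta)$, which vanishes for
$|\bx|\le2$. So $Z_{j}$ also has an exterior test function. Finally
$\Gamma$ cancels from $W_{\mu\nu}$. This leaves $W_{jk}=0$ and
$W_{0j}=-\partial_{j}D^{1}_{R}=Q^{1j}_{R}$.
\qed

By the two lemmas, estimate (\ref{eq:curl}) holds with the matrix
element on its left hand side equal to
\begin{equation}
I^{i}_{R}(A;\Psi,\Psi'):=\la Q^{ij}_{R}H\Psi,AP^{j}\Psi'\ra
-\la Q^{ij}_{R}P^{j}\Psi,AH\Psi'\ra .
\label{eq:I}
\end{equation}
Up to this point Gauss' law (\ref{eq:gauss}) has not been used.

\medskip

\noindent\underline{\it Proof of Theorem \ref{thm:absence}}:
Suppose that $q\ne0$ and that $\Psi_{0}\in\cD$ is a ground state.
Choose $\Lambda$ with $\Psi_{0}\in\cH_{\Lambda}$. Let ${\mathcal P}$ be
the space of the vectors $w(P)\Psi_{0}$, where $w$ is a polynomial.
Then ${\mathcal P}\subset\cD\cap\Ran\Pi_{0}$. Let $A=\Phi(g)$ with $g$ of
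compact support.

We first check that
\begin{equation}
\lim_{R\to\infty}\la Q^{ij}_{R}\Psi,A\Psi'\ra
=q\,\delta_{ij}\la\Psi,A\Psi'\ra,\qquad\Psi,\Psi'\in{\mathcal P}.
\label{eq:limit}
\end{equation}
The spectral supports of $\Psi$ and $\Psi'$ lie in a Euclidean ball
$\{|p|\le\ell\}$. Take $\eta\in\cS$ such that $\hat\eta$ has compact
support and equals $1$ on $\{|k|\le2\ell+2\}$, and put
$A':=\Phi(g*\eta)$. Then $A'\Psi'\in\cD$, so (\ref{eq:limit}) holds for
$A'$ by (\ref{eq:gauss}) and polarization. The vector $(A-A')\Psi'$ has
spectral support in $\{|p|\ge\ell+2\}$. It is orthogonal to $\Psi$, and
by (\ref{eq:tail}) its inner product with $Q^{ij}_{R}\Psi$ tends to $0$.
This proves (\ref{eq:limit}).

For $\kappa=0$ the set ${\mathcal R}_{\kappa}$ is infinite. So
(\ref{eq:curl}) shows that $I^{i}_{R}(A;\Psi,\Psi')\to0$ along the powers
of $2$. By (\ref{eq:limit}) and $q\ne0$,
\begin{equation}
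\la H\Psi,AP^{i}\Psi'\ra=\la P^{i}\Psi,AH\Psi'\ra,\qquad
\Psi,\Psi'\in{\mathcal P},\quad i=1,2,3 .
\label{eq:velocity}
\end{equation}

The closure ${\mathcal K}$ of ${\mathcal P}$ reduces the $P^{\mu}$, and
on it $m\le H\le\Lambda$. Let $T$ be the compression of $A$ to
${\mathcal K}$, which is bounded by (A2). Then (\ref{eq:velocity}) says
that $HTP^{i}=P^{i}TH$. Multiplying by $H^{-1}$ on both sides, we see
that $T$ commutes with the velocities $V^{i}:=P^{i}H^{-1}$. But $M=m$ on
${\mathcal K}$, so that $H=m(1-V^{i}V^{i})^{-1/2}$ and $P^{i}=HV^{i}$ are
functions of the velocities there. Hence $T$ commutes with every
$P^{\mu}$, and (\ref{eq:der}) gives
$$\la\Psi_{0},(\partial_{\mu}A)\Psi_{0}\ra=0 .$$
This holds for every $g$ of compact support. Since $j^{0}=\dv E$, it
follows that $\la\Psi_{0},Q_{R}(\zeta)\Psi_{0}\ra=0$ for all $R$.
This contradicts (\ref{eq:gauss}).
\qed

\noindent\underline{\it Proof of Theorem \ref{thm:nonexistence}}:
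The space $\Hf$ has the invariance properties required of a Gauss domain,
so by hypothesis it is one. If $\Psi$ were a ground state, its projection
onto $\cH_{\Lambda}$ would be a ground state in $\Hf$ for large
$\Lambda$. Theorem \ref{thm:absence} excludes this.
\qed

\section{Logarithmic estimate of the charge radius}
\label{section:radius}

In this section we assume (A) and (M). We apply (\ref{eq:curl}) with the
dipole moment in the place of $A$. The dipole moment acts as $q$ times a
position operator, so it does not commute with the velocity, and each
length scale contributes a fixed amount to the sum.

\medskip

\noindent\underline{\it Proof of Theorem \ref{thm:radius}}:
Take $\kappa_{0}$ from Proposition \ref{prp:scaled}. Let
$L:=\kappa^{-1/5}$, and let $\Psi\in\Ran\Pi_{\kappa}$ be a unit vector
satisfying (\ref{eq:radius}). Constants may now depend on $q$, but not on
$r$. We shall fix two constants $1\le\lambda\le\lambda'$. We may assume
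$\lambda'r^{2}\le L$, since otherwise $r^{2}>\kappa^{-1/5}/\lambda'$ and
there is nothing to prove.

We first claim that, for $r\le R\le L$,
\begin{align}
\|(Q^{1j}_{R}-q\delta_{1j})P^{\mu}\Psi\|&\le C\bigl(r/R+R^{-1/2}\bigr),
\label{eq:r1}\\
\|D^{1}_{R}P^{\mu}\Psi\|&\le C\bigl(r+R^{1/2}\bigr).
\label{eq:r2}
\end{align}
Let $Y$ be $Q^{1j}_{R}-q\delta_{1j}$ or $D^{1}_{R}$. By (\ref{eq:der}),
$YP^{\mu}\Psi=P^{\mu}Y\Psi+i(\partial^{\mu}Y)\Psi$. By (\ref{eq:tail}),
the part of $P^{\mu}Y\Psi$ with energy above $\Lambda+1$ is
$O(R^{-\infty})$, so that
$\|P^{\mu}Y\Psi\|\le(\Lambda+1)\|Y\Psi\|+CR^{-1}$. By (\ref{eq:scaled})
and (\ref{eq:QE}), $\|(\partial^{\mu}Y)\Psi\|$ is at most $CR^{-1/2}$ in
the first case and $CR^{1/2}$ in the second. The claim now follows from
(\ref{eq:radius}).

Put $s:=\lambda r$ and $A:=D^{1}_{s}$, and consider
$$\sigma:=\la H\Psi,AP^{1}\Psi\ra-\la P^{1}\Psi,AH\Psi\ra .$$
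By (\ref{eq:der}), (\ref{eq:QE}) and $P^{1}=-P_{1}$,
$$i\sigma=\la\Psi,(\partial_{0}A)P^{1}\Psi\ra
-\la Q^{11}_{s}\Psi,H\Psi\ra .$$
We have $A=s\,\Phi_{s}(f)$ with a fixed test function $f$, and
$V^{1}\Psi=P^{1}H^{-1}\Psi$ lies in $\Ran\Pi_{\kappa}$. By (\ref{eq:xi})
and (\ref{eq:QE}),
$$\xi_{s}(f,V^{1}\Psi)=(\partial_{0}A)P^{1}\Psi
-Q^{1j}_{s}P^{j}V^{1}\Psi .$$
By (\ref{eq:diag}), the inner product of this vector with $\Psi$ is
$O(s^{-1/2})$. Hence
$$i\sigma=\la Q^{1j}_{s}\Psi,P^{j}V^{1}\Psi\ra
-\la Q^{11}_{s}\Psi,H\Psi\ra+O(s^{-1/2}).$$
We use (\ref{eq:radius}) with $R=s$, and recall that $r\ge1$. This gives
$$\bigl|\,i\sigma+q\la\Psi,(H-P^{1}V^{1})\Psi\ra\bigr|
\le C\lambda^{-1/2}.$$
On $\cH_{\Lambda}$ we have $H-P^{1}V^{1}\ge M^{2}H^{-1}\ge m^{2}/\Lambda$.
So we can fix $\lambda$, independently of $r$, $\kappa$ and $\Psi$, such
that
\begin{equation}
|\sigma|\ge\frac{|q|m^{2}}{2\Lambda}.
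\label{eq:sigma}
\end{equation}
With $\lambda$ fixed, (\ref{eq:r2}) gives
\begin{equation}
\|AP^{\mu}\Psi\|\le Cr .
\label{eq:Ar}
\end{equation}

We require $\lambda'$ to be so large that the test function of $A$ is
supported in ${\mathcal O}_{\lambda'r}$. Let $\lambda'r^{2}\le R\le L$.
By (\ref{eq:I}), (\ref{eq:r1}) and (\ref{eq:Ar}),
$$|I^{1}_{R}(A;\Psi,\Psi)-q\sigma|\le Cr\bigl(r/R+R^{-1/2}\bigr)
\le C(\lambda')^{-1/2}.$$
In view of (\ref{eq:sigma}) we can fix $\lambda'$ such that
$|I^{1}_{R}(A;\Psi,\Psi)|\ge q^{2}m^{2}/(4\Lambda)$ for all these $R$.
At least $\log_{2}(L/(\lambda'r^{2}))-1$ of them belong to
${\mathcal R}_{\kappa}$. Therefore (\ref{eq:curl}) and (\ref{eq:Ar})
yield
$$\Bigl(\frac{q^{2}m^{2}}{4\Lambda}\Bigr)^{2}
\Bigl(\log_{2}\frac{L}{\lambda'r^{2}}-1\Bigr)\le Cr^{2}.$$
Since $r\ge1$, it follows that $\log L\le Cr^{2}$. As
$\log L=\frac15\log(1/\kappa)$, the theorem is proved.
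\qed

\section{Absence of ground states with a scalar charge}
\label{section:scalar}

In this section we assume (A) and (S). A scalar charge is not a flux, so
$J_{R}(\beta)$ has no reason to commute with local operators. We show
that between ground states it nevertheless does so in the limit.

\medskip

\noindent\underline{\it Proof of Theorem \ref{thm:scalar}}:
Suppose that $q\ne0$. Take $\beta(t,\bx)=\alpha(t)\zeta(\bx)$ and write
$J_{R}=J_{R}(\beta)$. For $p$ on the mass hyperboloid the line
$\tau\mapsto\tau p/m$ stays in $\{|\bx|\le2\}$ as long as $|t|\le1$. Hence
\begin{equation}
\int\beta(\tau p/m)\,d\tau=m/p^{0}.
\label{eq:line}
\end{equation}
Put $\Gamma:=R^{2}\phi_{R}(\alpha\zeta)$, so that $J_{R}=\Box\Gamma$.
We apply Lemma \ref{lem:curl} to
$$Z_{0}:=0,\qquad
Z_{j}:=\partial_{j}\Gamma=-R\,\phi_{R}(\alpha\,\partial_{j}\zeta).$$
The test functions are exterior, $W_{0j}=\partial_{0}\partial_{j}\Gamma$
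and $W_{jk}=0$. Since $\partial_{0}\Gamma=-R\,\phi_{R}(\alpha'\zeta)$,
definition (\ref{eq:xi}) gives
\begin{equation}
J_{R}H\Psi=-\xi_{R}(\alpha'\zeta,\Psi)-W_{0j}P^{j}\Psi
-(\partial_{j}Z_{j})H\Psi,\qquad\Psi\in\Hf .
\label{eq:J}
\end{equation}

Let $\Psi,\Psi'\in\Hf$ be ground states, let $A=\phi(g)$ with
$g\in C_{0}^{\infty}(\R^{4})$, and let $R\to\infty$ along the powers of
$2$. By (\ref{eq:bessel}) with $\kappa=0$, the first term on the right of
(\ref{eq:J}) tends weakly to $0$. For large $R$ the operators $W_{0j}$
and $\partial_{j}Z_{j}$ commute with $A$ in the sense of (A3). Hence
\begin{align*}
&\la J_{R}H\Psi,AH\Psi'\ra-\la AH\Psi,J_{R}H\Psi'\ra\\
&\qquad=\la W_{0j}H\Psi,AP^{j}\Psi'\ra-\la W_{0j}P^{j}\Psi,AH\Psi'\ra
+o(1)\\
&\qquad=\la W_{\mu\nu}P^{\mu}\Psi,AP^{\nu}\Psi'\ra+o(1).
\end{align*}
The right hand side tends to $0$ by Lemma \ref{lem:curl}. By
(\ref{eq:scalar}) and (\ref{eq:line}) the left hand side tends to
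$$qm\bigl(\la\Psi,AH\Psi'\ra-\la H\Psi,A\Psi'\ra\bigr)
=iqm\la\Psi,(\partial_{0}A)\Psi'\ra .$$
Thus $\la\Psi,(\partial_{0}A)\Psi'\ra=0$.

The assumptions (A), (S) and (\ref{eq:scalar}) have the same form in
every Lorentz frame, and the time directions of these frames span
$\R^{4}$. Therefore $\la\Psi,(\partial_{\mu}A)\Psi\ra=0$ for all $\mu$
and all $g\in C_{0}^{\infty}(\R^{4})$. In particular
$\la J_{R}\Psi,\Psi\ra=0$ for all $R$, because
$J_{R}=\partial_{\mu}(\partial^{\mu}\Gamma)$. If a ground state exists,
there is one in $\Hf$, and for it (\ref{eq:scalar}) with $A=I$ gives
$$\lim_{R\to\infty}\la J_{R}\Psi,\Psi\ra=qm\la\Psi,H^{-1}\Psi\ra\ne0 .$$
This contradiction proves the theorem.
\qed

\end{document}
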